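\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\hd}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\bigskip\noindent{\em Proof.}\ }
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\title{The Theorems of Gaeta and Rao on Arithmetically Gorenstein Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a nonsingular complex arithmetically Gorenstein threefold of Picard number one. We prove that three conditions are equivalent: every ACM curve is glicci on $X$; the Rao module determines the even Gorenstein liaison class of a curve on $X$; and $X$ is Fano, but is not the anticanonical embedding of $\PP^3$ or of the quadric. The proof rests on a necessary and sufficient condition for Rao's theorem in codimension two, valid in every dimension $\ge 3$. We also show that in these dimensions Gaeta's theorem can hold only on a Fano variety, and we determine the nonsingular complete intersections on which it holds.
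\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Two theorems govern the liaison of curves in $\PP^3$. Gaeta's theorem says that every arithmetically Cohen--Macaulay (ACM) curve is in the liaison class of a complete intersection \cite{PS}. Rao's theorem says that even liaison classes are determined by the module $H^1_*(\cI_C)$ \cite{Ra}. On other ambient varieties one can hope for such results only by allowing links by arithmetically Gorenstein (AG) schemes, as in \cite{KMMNP}.

Casanellas, Drozd and Hartshorne \cite{CDH} described the Gorenstein liaison classes of codimension two subschemes of a normal AG scheme $X$ by means of filtrations. They showed that every ACM subscheme of codimension two is in the class of a complete intersection (glicci) on $X$ if and only if every orientable ACM sheaf is stably double-layered \cite[5.4]{CDH}. They also gave a stronger condition that is sufficient for Rao's theorem on a threefold \cite[5.5]{CDH}. They verified these conditions on quadrics, where all ACM sheaves are known; see \cite{CH}, \cite{H}, \cite{HMN} for related results. Recently Somasundaram \cite{So} verified the first condition for two-dimensional Gorenstein local rings, and proved that zero-schemes and ACM curves are glicci in $\PP^n$. This leaves open the question of which varieties $X$ of dimension $\ge3$ satisfy the two theorems, with all links taking place on $X$.

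Our main theorem $(7.1)$ answers this question for all nonsingular complex threefolds of Picard number one. The two theorems are equivalent, and they hold exactly when $X$ is Fano and is neither the $4$-uple embedding of $\PP^3$ nor the $3$-uple embedding of the quadric. In particular they hold on every prime Fano threefold $X_{2g-2}\subseteq\PP^{g+1}$, with no generality assumption. For arbitrary Picard number and dimension $\ge3$, we show that Gaeta's theorem forces a nonsingular complex $X$ to be Fano $(6.1)$. We also settle the case of complete intersections of higher dimension $(8.1)$. We do not decide the question for Fano threefolds of higher Picard number, or for the other Fano varieties of dimension $\ge4$.

In \S1 we collect what we need from \cite{CDH}. In \S2 we attach two invariants to an even liaison class and find when they are complete. This extends \cite[5.5]{CDH} to all dimensions, under a hypothesis that is also necessary on nonsingular varieties. \S3 turns the hypothesis into a statement about acyclic complexes of infinite rank. We prove that statement for Fano threefolds in \S5, using results of \S4 on formal functions along lines and conics. No classification of ACM sheaves is needed. \S6 computes the remaining invariant, \S7 contains the main theorem, and \S8 treats complete intersections.

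\section{Liaison and rank two modules}

\hd{Hypotheses 1.1.} Let $X$ be a normal AG scheme of dimension $n\ge2$ over an algebraically closed field $k$, with homogeneous coordinate ring $(R,\fm)$. A {\em subscheme} is a nonempty locally Cohen--Macaulay closed subscheme $C\subseteq X$ of pure codimension two, and we put $A_C=R/I_C$. All links are by AG subschemes of $X$. Unless we say otherwise, $R$-modules are graded and finitely generated.

ACM sheaves correspond to maximal Cohen--Macaulay (MCM) modules. A module is {\em orientable} if its determinant is zero in the class group of $R$. Let $\cG$ be the class of orientable MCM modules of rank two. Each $E\in\cG$ is a twist of its dual $E^\vee$. Let ${\bf D}$ be the bounded derived category of $R$ modulo perfect complexes, which is also the stable category of MCM modules \cite{Bu}.

\hd{Definition 1.2.} A module $N$ is {\em admissible} if $\Ext^i(N,R)$ has finite length for $2\le i\le n-1$ and vanishes for all other $i>0$. Let $\sim$ be the equivalence relation on admissible modules generated by setting $N\sim N'$ whenever there is an exact sequence
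\begin{equation}\label{move}
0\to E\to N\to N'\to0
\end{equation}
with $E$ free or in $\cG$. A module is {\em $\cG$-filtered} if it has a finite filtration whose factors are free or in $\cG$.

\medskip
The relation $\sim$ respects direct sums. An extension of an admissible module by an MCM submodule is admissible. So if $N'$ is admissible, \eqref{move} gives $N\sim N'$ for any $\cG$-filtered $E$. By local duality, the admissible modules are the modules $H^0_*({\mathcal N})$ with ${\mathcal N}$ locally Cohen--Macaulay and $H^1_*({\mathcal N}^\vee)=0$. We may therefore state the following results in terms of modules.

\hd{Proposition 1.3} \cite[2.5, 2.7, 2.9, 2.16, 3.2, 3.4]{CDH}.
{\em
\begin{itemize}
\item[a)] Each subscheme $C$ has a resolution $0\to L\to N_C\to I_C\to0$ with $L$ free and $N_C$ admissible and orientable. This gives a bijection from even complete intersection liaison classes to such modules, taken up to twist and free summands. The subscheme $C$ is ACM if and only if $N_C$ is MCM.
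\item[b)] A subscheme $Y$ is AG if and only if it has such a resolution with middle term $E_Y\in\cG$. Every member of $\cG$ is a twist of some $E_Y$.
\item[c)] If $Y$ links $D$ to $C$, then up to twist $N_C$ can be chosen in a sequence $0\to E_Y^\vee\oplus L\to N_C\to(\Omega N_D)^\vee\to0$. Here $L$ is free, $\Omega$ denotes the syzygy, and $(\Omega N_D)^\vee$ is admissible.
\item[d)] If $0\to E\to N_C\to N'\to0$ is exact, with $E\in\cG$ and $N'$ admissible of rank $\ge2$, then $N'$ is a twist of $N_D$ for some $D$ evenly linked to $C$.
\end{itemize}}

\hd{Corollary 1.4.} {\em Two subschemes $C,C'$ are evenly linked if and only if $N_C\sim N_{C'}(a)$ for some $a\in\ZZ$.}

\pf If both are directly linked to $D$, apply c) twice. Conversely, every module equivalent to $N_C$ is orientable. In each sequence \eqref{move} of a chain of equivalences, add a suitable free module to $N$ and $N'$, and apply a) and d). If $E$ is free the sequence splits, and a) suffices.

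\section{Invariants of an even liaison class}

\hd{Definition 2.1.} For an admissible module $N$ put $\Delta(N)=\tau_{\ge2}\RHom(N,R)$. The {\em Rao complex} of $C$ is $\Delta(N_C)=\tau_{\ge2}\RHom(I_C,R)$. Up to a fixed twist, its cohomology modules are dual to the $H^i_*(\cI_C)$ for $1\le i\le n-2$. For $n=3$ it carries the same information as the Rao module.

Let $\Lambda$ be the Grothendieck group of graded $R$-modules, modulo the classes of free modules and members of $\cG$. Let $\Lambda^0\subseteq\Lambda$ be the subgroup of orientable classes. We consider three conditions on $X$.
\begin{itemize}
\item[(D)] Every ACM subscheme is glicci on $X$.
\item[(R)] Two subschemes are evenly linked if and only if their Rao complexes are isomorphic up to twist.
\item[(S)] Every MCM module is a direct summand of a $\cG$-filtered module.
\end{itemize}

\hd{Theorem 2.2.} {\em Consider pairs $(\Delta,\lambda)$, where $\lambda\in\Lambda^0$ and $\Delta$ is an isomorphism class of complexes with cohomology of finite length, concentrated in degrees $2,\dots,n-1$. Identify $(\Delta,\lambda)$ with $(\Delta(-a),\lambda(a))$ for all $a$.
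\begin{itemize}
\item[a)] The rule $C\mapsto(\Delta(N_C),[I_C])$ maps the set of even liaison classes onto the set of pairs.
\item[b)] If {\em (S)} holds, this map is bijective.
\item[c)] If the map is bijective, $X$ is nonsingular and $n\ge3$, then {\em (S)} holds.
\end{itemize}}

\pf a) We have $[I_C]=[N_C]$, and \eqref{move} preserves both $\Delta(N)$ and $[N]$. So the map is well defined by $(1.4)$.

Given $\Delta$, we follow a construction used for curves in \cite[4.7]{CH}. Choose a free resolution $P^\bullet$ of $\Delta$ with $P^i=0$ for $i\ge n$. By local duality $\RHom(\Delta,R)$ has no cohomology in degrees $\le1$. Hence the dual of the subcomplex $P^{\ge0}$ is a finite free resolution of a module $N_\Delta$. This module is admissible and orientable, with $\Delta(N_\Delta)=\Delta$ and $[N_\Delta]=0$. By taking high syzygies of suitable parity, we can write any $\lambda\in\Lambda^0$ as $[K]$ with $K$ an orientable MCM module. Then $N_\Delta\oplus K$ realizes $(\Delta,\lambda)$.

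b) We use an argument of Thomason \cite{T}. Let $0\to K\to N\to N'\to0$ be exact, with $K$ MCM and $N'$ admissible. Choose $K'$ so that $K\oplus K'$ is $\cG$-filtered. Then $N\oplus K'\sim N'$, so
\begin{equation}\label{add}
N\sim N\oplus K'\oplus K\sim N'\oplus K.
\end{equation}
By (S) the equivalence classes of MCM modules form a group under direct sum, and by \eqref{add} the class is additive in exact sequences. The Grothendieck group of MCM modules equals that of all modules. Therefore the equivalence class of an MCM module $K$ depends only on $[K]\in\Lambda$.

Now let $N$ be admissible, with $\Delta(N)=\Delta$. Consider the triangle $N^\vee\to\RHom(N,R)\to\Delta\to N^\vee[1]$. There is no nonzero map $P^{\ge0}\to N^\vee[1]$, so $P^{\ge0}\to\Delta$ lifts to $\RHom(N,R)$. Dualizing gives a map $N\to N_\Delta$ that induces isomorphisms on $\Ext^i(\cdot,R)$ for all $i>0$. Add a free module to $N$ to make it surjective. The kernel $K$ is then MCM, and $[K]=[N]$. By \eqref{add} we have $N\sim N_\Delta\oplus K$, whose class depends only on $\Delta$ and $[N]$.

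Part c) is proved in \S3.

\hd{Corollary 2.3.} {\em We have {\em (R)} $\Rightarrow$ {\em (D)} $\Rightarrow\Lambda^0=0$, and under {\em (S)} these three conditions are equivalent. If $X$ is nonsingular and $n\ge3$, then {\em (R)} holds if and only if {\em (S)} holds and $\Lambda^0=0$.}

\pf A complete intersection is directly linked to another one, so the glicci subschemes form a single even class, with invariant $(0,0)$. Now apply $(2.2)$.

\hd{Remark 2.4.} The hypothesis (E$'$) of \cite[5.5]{CDH} says that every orientable MCM module is $\cG$-filtered up to free summands. It implies $\Lambda^0=0$. It also implies (S), since $K\oplus K^\vee$ is orientable. Thus $(2.3)$ contains that theorem.

\section{Test complexes}

From now on $X$ is nonsingular. Let $F$ be an acyclic complex of graded free $R$-modules of arbitrary rank, indexed homologically by $\ZZ$, with cycle modules $Z_i(F)$. Then $M\mapsto H_*(F\otimes M)$ is a homological functor on ${\bf D}$.

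\hd{Definition 3.1.} We call $F$ a {\em test complex} if $H_{-1}(F\otimes E)=0$ for all $E\in\cG$. By $(1.3)$ b), this means that $H_0(F\otimes A_Y)=0$ for every AG subscheme $Y$.

\medskip
The next result is an instance of the principle that closure under extensions and summands is detected by homological functors \cite{BoS}.

\hd{Proposition 3.2.} {\em Suppose that for each test complex $F$ there is an $i$ with $H_i(F\otimes k)=0$. Then {\em (S)} holds.}

\pf If $H_i(F\otimes k)=0$, then $H_i(F\otimes M)=0$ for all $M$ of finite length. For a system of parameters ${\bf x}$, the perfect module $R/({\bf x})$ has $k$ both as a submodule and as a quotient. So $H_{i\pm1}(F\otimes k)=0$, and by induction $F\otimes k$ is acyclic.

Let $K$ be MCM. It is locally free away from $\fm$, so we can choose ${\bf x}$ to annihilate its stable endomorphism ring. Then $K$ is a summand of $K/{\bf x}K$ in ${\bf D}$. Thus
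\begin{equation}\label{summand}
\text{every object of ${\bf D}$ is a summand of a module of finite length.}
\end{equation}
Hence $F\otimes M$ is acyclic for every test complex $F$ and every module $M$.

Write $T(K)$ for a complete free resolution of $K$, indexed so that $Z_{-1}=K$. Let $F$ be any acyclic complex of free modules and let $E\in\cG$. A cycle of degree $-1$ in $F\otimes E^\vee$ is a map $E\to Z_{-1}(F)$. It extends to a chain map $T(E)\to F$, and it becomes a boundary when $F$ is replaced by the mapping cone.

Start with $T(K)$, attach such cones for all $E$ and all homogeneous cycles, and repeat this countably many times. Each cycle lies in a subcomplex built from finitely many cones, and we choose its chain map to land in that subcomplex. The union $F$ is a test complex. So the inclusion $K\to F_{-1}$ is a boundary in $F\otimes K^\vee$. It is then a boundary in $F'\otimes K^\vee$ for some $F'$ built from $T(K)$ by finitely many cones. This says that $K\to Z_{-1}(F')$ is zero in ${\bf D}$, so $K$ is a summand of the fibre of this map. By the octahedral axiom the fibre is an iterated extension of members of $\cG$. Therefore $K$ is a summand of a $\cG$-filtered module.

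\hd{Remark 3.3.} This proof applies to any positively graded Gorenstein ring with an isolated singularity. It also applies with $\cG$ replaced by any subclass closed under twists.

\bigskip\noindent{\em Proof of $(2.2)$ c).} Let $F$ be a test complex. For admissible $N$, dualizing $\RHom(N,R)\to\Delta(N)$ gives a natural map
\[
\theta_N:H_{-1}(F\otimes\RHom(\Delta(N),R))\to H_{-1}(F\otimes N).
\]
A sequence \eqref{move} induces an isomorphism on the sources and an injection on the targets. So the vanishing of $\theta_N$ is invariant under $\sim$ and under twisting.

Take $N=\Omega^2k\oplus K$, where $K$ is a high odd syzygy of $k$. Then $N$ is admissible and orientable, and $[N]=0$. By hypothesis $N$ is equivalent to a twist of the perfect module $N_{\Delta(N)}$, so $\theta_N=0$. On the other hand, the first component of $\theta_N$ comes from the connecting map $k[-2]\to\Omega^2k$, which is an isomorphism in ${\bf D}$. Hence $H_1(F\otimes k)=0$, and $(3.2)$ applies.

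\hd{Lemma 3.4.} {\em Let $Y_0,\dots,Y_m$ be AG subschemes, with $Y_0$ a complete intersection in $X$ and $Y_m$ a linear space. Suppose that each $Y_{i-1}$ links $Y_i$ to an AG subscheme $Y_i'$. Then {\em (S)} holds.}

\pf Let $F$ be a test complex. The kernel of $A_{Y_{i-1}}\to A_{Y_i}$ is a twist of $A_{Y_i'}$, and symmetrically. So if $F\otimes A_{Y_{i-1}}$ is acyclic, then up to twist $H_{j+1}(F\otimes A_{Y_i})\cong H_j(F\otimes A_{Y'_i})$, and symmetrically. Both complexes have $H_0=0$, so both are acyclic. By induction $F\otimes A_{Y_m}$ is acyclic. Since $A_{Y_m}$ is a polynomial ring, its Koszul complex shows that $F\otimes k$ is acyclic.

\hd{Example 3.5.} On a quadric or quartic threefold in $\PP^4$, a plane section through a line links the line to a plane curve. So (S) holds.

Let $X\subseteq\PP^5$ be the intersection of a quadric $Q$ and a cubic, and let $L\subseteq X$ be a line. Choose a plane $\Pi$ with $L\subseteq\Pi\subseteq Q$, and a $\PP^3$ containing $\Pi$. Then $X\cap\PP^3$ links the plane cubic $X\cap\Pi$ to another plane cubic, and $X\cap\Pi$ links $L$ to a conic. Again (S) holds.

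\section{Formal functions along lines and conics}

For the rest of the paper $k={\mathbb C}$.

\hd{Facts 4.1.} Let $X$ be a Fano threefold with $\Pic X=\ZZ H$, $H$ ample, and $-K_X=\iota H$. An {\em $H$-line} is a nonsingular rational curve of $H$-degree one. We assume that $2H$ is very ample, and that $H$ is very ample if $\iota=1$. For a) and b) see \cite{IP} and \cite[\S\S1.1, 2]{KPS}.
\begin{itemize}
\item[a)] If $\iota=4$ or $3$, then $X$ is $\PP^3$ or the quadric. If $\iota=2$, then either $X$ is a double cover of $\PP^3$ branched along a quartic, or $3\le H^3\le5$ and $H$ is very ample. If $\iota=1$, then $X$ is a quartic, or of type $(2,3)$, or $H^3\ge8$. In every case $H^4(X,\ZZ)$ is torsion-free.
\item[b)] $X$ contains a family of $H$-lines of positive dimension. It is covered by $H$-lines if $\iota\ge2$, and by conics if $\iota=1$. For $\iota\le2$, the general member of an irreducible covering family is nonsingular with trivial normal bundle.
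\item[c)] Two general points are joined by a chain of at most three curves from any given dense open part of this family \cite[IV.4.14]{Ko}. By specialization, any two points are joined by a chain of $H$-lines if $\iota\ge2$, and by a chain of lines and nonsingular conics if $\iota=1$.
\end{itemize}

\hd{Definition 4.2.} Let $\cC$ be a set of nonsingular irreducible curves in $X$, and let $V$ be a vector space of any dimension. A {\em formal section} of $V\otimes\cO(j)$ on $\cC$ is a collection of germs
\[
\sigma_x\in\varprojlim_m V\otimes\cO(j)/\fm_x^m\cO(j),
\]
one for each closed point $x$ lying on a curve of $\cC$. We require that for each $C\in\cC$ the germs along $C$ come from an element of $\varprojlim_m V\otimes H^0(\cO(j)/\cI_C^m\cO(j))$. Such an element is determined by any one of its germs. If $V=k$ and $j=0$ we speak of a {\em formal function}.

\medskip
The next two results are in the spirit of \cite{HM}, but concern infinite sets of curves.

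\hd{Proposition 4.3.} {\em Suppose $\iota=1$, $\cO(1)=\cO(H)$ and $H^3\ge8$. Then there is a nonempty set of lines, any two joined by a chain in the set, on which every formal function is constant.}

\pf Let $\Sigma$ be the normalization of a complete irreducible curve in the Hilbert scheme of lines. Let $P\to\Sigma$ be the family of lines $L_b$, and let $\nu:P\to X$ be the natural map. Its image is a surface $S$, defined by a form $f\in R$ of degree $r\ge1$.

Hyperplane sections of $X$ are integral, so $S$ lies in no $\PP^3$. Hence the $L_b$ are not coplanar. They are not concurrent either, since they would then lie in a tangent space of $X$. So $\nu$ is finite. Also $P\to S$ is birational, for otherwise a general $L_b$ would meet infinitely many of the others, and then any two of the lines would meet. Thus $P$ is the normalization of $S$.

All of this is defined over a countable algebraically closed field $k_0\subseteq k$. Call $b\in\Sigma(k)$ {\em generic} if it is not defined over $k_0$. Distinct generic points give distinct lines. Fix a generic $b_0$, and let $\cZ$ be the set of $b$ such that $L_b$ is joined to $L_{b_0}$ by a chain of lines of the family.

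Suppose that $t$ is a nonconstant formal function on these lines. After subtracting a constant, we may assume that $t$ vanishes on each of them. For $b\in\cZ$, the pullback of $t$ to the completion of $P$ along the fibre over $b$ is a power series $t_b\in\widehat\cO_{\Sigma,b}$ without constant term.

\medskip
{\bf Step 1.} {\em Some $t_b$ is nonzero.} Let $f^m$ be the largest power of $f$ dividing all the germs $t_x$. Then $t/f^m$ is a formal section of $\cO(-mr)$, and its image in some $\widehat\cO_{S,x}$ is nonzero. This ring embeds in the product of the $\widehat\cO_{P,y}$ with $\nu(y)=x$, and each such $y$ lies over $\cZ$. So $t/f^m$ has nonzero pullback to the completion of $P$ along the fibre over some $b\in\cZ$. A line bundle of negative degree on the fibres has no such section. Hence $m=0$ and $t_b\ne0$.

\medskip
{\bf Step 2.} {\em Every $b\in\cZ$ is generic.} Otherwise some line $L_*$ of our set is defined over $k_0$ and meets a generic line of the family. Then it meets all of them, so $\nu^{-1}(L_*)$ contains an irreducible curve mapping onto $\Sigma$. Since $t$ vanishes on $L_*$, every $t_b$ is zero. This contradicts Step 1.

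\medskip
{\bf Step 3.} {\em We may assume that every $t_b$ has order one.} Let $t_b$ have finite order $\mu$. Take a nonconstant $z\in k_0(\Sigma)$. Then $c=z(b)$ is transcendental over $k_0$, and $z-c$ is a parameter at $b$. Choose a $k_0$-derivation $\partial$ of $k$ with $\partial c=1$. It acts compatibly on the structure sheaves of $X$, $P$ and $\Sigma$. It also acts on all their completions, because $\partial(I^{m+1})\subseteq I^m$ for any ideal $I$. Since $\partial(z-c)=-1$, the series $\partial^{\mu-1}t_b$ has order one. Replace $t$ by $\partial^{\mu-1}t$. This function vanishes on $L_b$, and hence on all our lines.

Now let $L_{b'}$ meet $L_b$, with $b'\ne b$, and let $(y,y')\in P\times_XP$ be the corresponding point. Off the diagonal, $P\times_XP$ has dimension at most one and is defined over $k_0$. As $b$ and $b'$ are generic, $(y,y')$ is a nonsingular point of a curve in $P\times_XP$ whose two projections to $\Sigma$ are \'etale there. The series $t_b$ and $t_{b'}$ have the same pullback to this curve. So $t_{b'}$ has order one, and the claim follows along chains.

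\medskip
{\bf Step 4.} By Step 3, the equation $t=0$ defines a nonsingular formal surface $T$ along our lines. Each branch of $S$ there is nonsingular and meets $T$ transversally in the corresponding line. Thus the divisor of $f$ on $T$ is $\sum_{b\in\cZ}L_b$.

Fix one of these lines $L$. Its normal bundle in $X$ has degree $-1$ and the normal bundle of $T$ is trivial, so $L^2=-1$ on $T$. Since the divisor of $f$ has degree $r$ on $L$, exactly $r+1\ge2$ of the other lines meet $L$. Choose two of them, $L'$ and $L''$, meeting $L$ at points $x'$ and $x''$, which may coincide.

Let $s\in R_j$ be nonzero on $T$, with orders $a,a',a''$ along $L,L',L''$. Its leading term along $L'$ is a nonzero section of $\cO_{\PP^1}(j+a')$ that vanishes to order at least $a$ at $x'$. So $a'\ge a-j$, and likewise $a''\ge a-j$. Its leading term along $L$ is therefore a section of $\cO_{\PP^1}(j+a)$ that vanishes on $(a-j)(x'+x'')$ when $a>j$. Filtering by $a$, we see that the restriction of $R_j$ to $T$ has dimension at most
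\[
\sum_{a=0}^j(j+a+1)+\sum_{a=j+1}^{3j}(3j-a+1)=\tfrac72j^2+O(j).
\]
But the forms that vanish on $T$ define a closed subset of $X$ of dimension at least two, and every surface in $X$ has degree at least $H^3\ge8$. So this dimension is at least $4j^2+O(j)$, a contradiction.

\hd{Proposition 4.4.} {\em Suppose $\cO(1)=\cO(H)$ and $\iota\le2$. Let $\sigma$ be a formal section of $V\otimes\cO(j)$, $j\ge0$, on the set of all lines if $\iota=2$, or of all nonsingular conics if $\iota=1$. Then some element of $V\otimes R_j$ has the same values as $\sigma$ on a dense open subset of $X$.}

\pf Let $\pi:P\to B$ be an irreducible two-dimensional family of such curves with trivial normal bundle, as in $(4.1)$. The map $e:P\to X$ is \'etale, and it identifies the completion along each fibre with the completion along its image. So a formal section of $\cO(j)$ along one of these curves is a formal germ of the vector bundle $\pi_*e^*\cO(j)$. In coordinates it is a polynomial of degree $\le2j$ on the fibre, with coefficients in the completed local ring of $B$. Hence its $(m+2j)$-jet at one point of the curve determines its $m$-jet at every point of the curve.

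Fix a general point $x_0$, and let $\Omega_i$ be the set of endpoints of chains of $i$ curves of the family starting at $x_0$. By $(4.1)$ the set $\Omega_3$ is dense. The $6j$-jet of $\sigma$ at $x_0$ involves only a finite-dimensional subspace $V'\subseteq V$. Applying the previous paragraph to the functionals that kill $V'$, we see that the values of $\sigma$ on $\Omega_3$ lie in $V'\otimes\cO(j)$. So we may assume $V=k$.

Consider the pairs consisting of the $(m+2j)$-jet at $y$ and the $m$-jet at $y'$ of a formal section along a curve of the family through $y$ and $y'$. They form a constructible subset of a product of jet bundles. This relation carries the graph of the $(m+2j)$-jet of $\sigma$ over $\Omega_i$ onto the graph of its $m$-jet over $\Omega_{i+1}$. By induction on $i$, all these graphs are constructible. In particular the graph of the values of $\sigma$ over $\Omega_3$ is constructible. As the characteristic is zero, these values agree on a dense open set with a rational section $s$ of $\cO(j)$.

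The restriction of $s$ to a general curve of the family is regular, since that of $\sigma$ is. Such a curve meets every divisor, and it avoids any given subset of codimension two. So $s$ has no poles.

\section{Fano threefolds}

\hd{Theorem 5.1.} {\em Let $X$ be an AG Fano threefold with $\Pic X=\ZZ H$, embedded by $H$ or by $2H$. Then {\em (S)} holds.}

\bigskip
We first treat the embedding by $H$. There is nothing to prove for $\PP^3$, so by $(3.5)$ we may assume that $\iota=2$, or that $\iota=1$ and $H^3\ge8$. Let $F$ be an acyclic complex of free modules with $H_0(F\otimes A_C)=0$ for every line $C$ and, if $\iota=1$, for every nonsingular conic $C$.

Write $F_i=V_i\otimes R$, ignoring the grading of $V_i$. Its completion $\widehat F_i=\prod_jV_i\otimes R_j$ is flat over $\widehat R$. For a finite $\widehat R$-module $M$ put $F(M)=\widehat F\otimes M$; its terms are the completions of the $V_i\otimes M$. We will use two standard facts. The kernel of a map of complete modules is complete. A map of flat complete modules is surjective (resp.\ bijective) if it is so modulo the maximal ideal.

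The complex $\widehat F$ is acyclic, being the limit of a surjective system of acyclic complexes $F\otimes R/({\bf x})$. By \eqref{summand}, $F\otimes M$ and $F(\widehat M)$ then have the same homology for every graded module $M$. Let $U$ be the punctured spectrum of $\widehat R$. For any finite $\widehat R$-module $M$, a high syzygy of $M$ is locally free on $U$, so a power of $\fm$ kills the homology of $F(M)$. Hence on $U$ the cycle modules of $\widehat F$ are flat, and their formation commutes with tensor products. Put $W=Z_1(\widehat F)$.

A point $x\in X$ has completed coordinate ring $k[[\tau]]$. Let $Q_x\subseteq V_1$ be the space of constant terms of elements of $Z_1(F(k[[\tau]]))$. For a line or nonsingular conic $C\cong\PP^1$, let $B=k[[u,v]]$ be the completion of $\bigoplus_iH^0(\cO_{\PP^1}(i))$. Then $\widehat A_C$ is $B$ for a line, and the even part of $B$ for a conic. Call $C$ {\em exact} if $H_0(F(B))=0$. Every line is exact.

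\hd{Lemma 5.2.} {\em If $C$ is exact, then $Q=Q_x$ is independent of $x\in C$. For any projection $p:V_1\to Q$, the induced map $\varphi:W\to(Q\otimes R)^{\wedge}$ restricts to an isomorphism on the cone over $C$ in $U$.}

\pf Put $Z_i=Z_i(F(B))$. These modules are complete. They are flat, being second syzygies over a regular ring of dimension two. So the sequence $0\to Z_1\to F_1(B)\to Z_0\to0$ stays exact after any base change. Put $Q=Z_1\otimes k\subseteq V_1$.

Let $x\in C$ be given by $v=0$. The module $Z_0/vZ_0$ is torsion-free over $k[[u]]$, so it embeds in $F_0(k[[u]])$. Thus $Z_1/vZ_1=Z_1(F(k[[u]]))$. Taking even parts if $C$ is a conic, we get $Q_x=Q$. Finally, $Z_1\to(Q\otimes B)^\wedge$ is bijective modulo $(u,v)$, and so is bijective. This proves the last assertion, because $B$ is faithfully flat over $\widehat A_C$ away from the vertex.

\bigskip
Fix $Q$ and $p$, and let $\cC_Q$ be the set of exact curves on which $Q_x=Q$. Let $C\in\cC_Q$. On $U$ the source and target of $\varphi$ are flat. Hence $\varphi\otimes M$ is an isomorphism on $U$ for every finite module $M$ supported on the cone over $C$. Take for $M$ the completion of $H^0_*(\cO/\cI_C^m)$. It has depth two, so taking sections over $U$ gives $Z_1(F(M))\cong(Q\otimes M)^\wedge$.

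Thus each $q\in Q$ lifts, along each infinitesimal neighbourhood of $C$, to a unique cycle $\sum_jq_j$ with $p(\sum q_j)=q$. Here $q_j$ is the component of degree $j$. Uniqueness holds also on the punctured cone over an infinitesimal neighbourhood of a point $x\in C$. So the germs at $x$ do not depend on $C$, and {\em $q_j$ is a formal section of $V_1\otimes\cO(j)$ on $\cC_Q$.} The proof of $(5.2)$ shows that its values satisfy $q_0(x)=q$, and $q_j(x)=0$ for $j<0$.

Call a point $x$ on a curve of $\cC_Q$ {\em stationary} if, for every $q$, the whole germs at $x$ of $q_0-q$ and of the $q_j$ with $j<0$ are zero. If one point of a curve in $\cC_Q$ is stationary, then all its points are.

\hd{Lemma 5.3.} {\em If $\iota=1$, every nonsingular conic $C$ through a stationary point $x$ is exact, and so belongs to $\cC_Q$.}

\pf Grade $F(B)$ by parity in $u,v$. The flat complete module $Z_0=Z_0(F(B))$ is isomorphic to $((V^+\oplus V^-)\otimes B)^\wedge$, with $V^+$ even and $V^-$ odd. The differential $d:F_1(B)\to Z_0$ preserves parity. So on $w\in V_1$ its two components have the form
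\[
d^+w=\alpha(w)+(\text{order}\ge2),\qquad d^-w=\beta(w)u+\gamma(w)v+(\text{order}\ge3).
\]
Since $H_0(F\otimes A_C)=0$, the map $d$ is surjective on even parts. Reducing modulo $\fm$, we see that
\begin{equation}\label{onto}
(\alpha,\beta,\gamma):V_1\to V^+\oplus V^-\oplus V^-\quad\text{is surjective.}
\end{equation}

Let $x$ be given by $v=0$, and put $\tau=u^2$. The cycles over $k[[\tau]]$ form the kernel of $(d^+,d^-/u):V_1[[\tau]]\to(V^+\oplus V^-)[[\tau]]$. This map is surjective by \eqref{onto}. Hence $Q=Q_x=\ker(\alpha,\beta)$.

Now put $v=\epsilon u$ with $\epsilon^2=0$. Since $x$ is stationary, each $q\in Q$ lifts to a cycle of the form $q+\tau(\cdots)$ over $k[\epsilon][[\tau]]$. This cycle is killed by $d^-$, as one checks after inverting $u$. The coefficient of $u$ gives $\beta(q)+\epsilon\gamma(q)=0$. Thus $\gamma$ vanishes on $\ker(\alpha,\beta)$, and \eqref{onto} forces $V^-=0$. So $d$ is surjective modulo $(u,v)$, and hence surjective.

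\bigskip\noindent{\em Proof of $(5.1)$ for the embedding by $H$.} If $\iota=2$, then $(4.1)$ and $(5.2)$ show that $Q=Q_x$ is independent of $x$, so $\cC_Q$ contains all lines.

If $\iota=1$, take the set of lines given by $(4.3)$, and let $Q$ be the common value of $Q_x$ on them. On this set every formal function is constant. A formal section of $\cO(j)$ with $j<0$ is therefore zero, since its products with two independent forms of degree $-j$ are constant. So all points of these lines are stationary. By $(5.2)$, $(5.3)$ and $(4.1)$, every point of $X$ is stationary, and $\cC_Q$ contains all nonsingular conics.

In either case let $q\in Q$. For $j\ge0$, let $s_j\in V_1\otimes R_j$ be the element attached to $q_j$ by $(4.4)$, and put $s=\sum s_j\in\widehat F_1$. The equations $ds=0$ and $p(s)=q$ hold over every very general point of $X$, so they hold identically. Since $W$ is complete, $\varphi$ is surjective. An element of its kernel vanishes over every point of $X$ by $(5.2)$, so $\varphi$ is injective. Therefore $W$ is flat, and $H_3(F\otimes k)=\Tor_1(W,k)=0$. Now apply $(3.2)$.

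\bigskip
We turn to the embedding by $2H$, for which $\iota=2$ or $4$. Put $R'=\bigoplus_jH^0(\cO(jH))$, so that $R$ is the even part of $R'$. For an $H$-line $L$, the Serre construction gives a sequence
\begin{equation}\label{line}
0\to R'(2-\iota)\to E'_L\to R'\to k[u,v]\to0
\end{equation}
with $E'_L$ an MCM $R'$-module of rank two. As $R$-modules, the even and odd parts of $E'_L$ belong to $\cG$, since $\iota$ is even. So does the direct sum of any two twists of the odd part of $R'$.

\hd{Lemma 5.4.} {\em Every MCM $R'$-module is a summand of a module filtered by twists of $R'$ and of the $E'_L$.}

\pf This is trivial for $\PP^3$. If $\iota=2$ and $H^3\ge3$, the proof just given used only lines, so $(3.3)$ applies. For the double cover of $\PP^3$, a bitangent of the branch surface gives two linear forms with $R'/(l_1,l_2)=k[u,v,y]/(y^2-g^2)$. This complete intersection links the two $H$-lines $y=\pm g$. So the proof of $(3.4)$ applies, together with $(3.3)$.

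\hd{Lemma 5.5.} {\em There is a rank two bundle $\cE$ on $X$ with $c_1\in2\ZZ H$ such that, for $i=1,2$, the module $\bigoplus_jH^i(\cE(jH))$ is nonzero and lies in odd degrees.}

\pf By Serre duality it is enough to consider $i=1$. On $\PP^3$ take a null-correlation bundle, whose $H^1$ lies in degree $-1$. On the double cover take its pullback, whose $H^1$ lies in degrees $\pm1$.

Now let $\iota=2$ and $3\le d=H^3\le5$, and embed $X$ in $\PP^{d+1}$ by $H$. We adapt a dimension count of Beauville \cite{Be}. Choose three disjoint lines $\ell_i$ on a nonsingular hyperplane section. A general $Y_0\in|H+\ell_1+\ell_2+\ell_3|$ is an elliptic curve with $Y_0^2=H\cdot Y_0=d+3$, and it spans the hyperplane. Its normal bundle in $X$ is an extension of two line bundles of degree $d+3$. So $Y_0$ moves in a family of dimension $2d+6$. The nearby curves that lie in hyperplanes depend on at most $(d+1)+(d+3)$ parameters. Hence $X$ contains a nondegenerate nonsingular elliptic curve $Y$ of degree $d+3$.

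The curve $Y$ is an isomorphic projection, from a point, of an elliptic normal curve of degree $\ge6$. The latter has property $N_2$, and an isomorphic projection from a point of a nonsingular variety with property $N_2$ is $j$-normal for all $j\ge2$ \cite{KP}. So $H^1(\cI_Y(jH))$ is nonzero exactly for $j=1$. The Serre construction $0\to\cO(-2H)\to\cE\to\cI_Y\to0$ gives the required bundle.

\bigskip\noindent{\em Proof of $(5.1)$ for the embedding by $2H$.} Let $F$ be a test complex over $R$. Put $F'=F\otimes_RR'$, with generators in even degrees, and $N=Z_0(F')$. The even part of $N$ is $Z_0(F)$. Unmarked Tor groups and tensor products of modules are now taken over $R'$.

By $(5.4)$, $H_{-1}(F'\otimes K)=0$ for every MCM $R'$-module $K$. Taking $K=R'$ shows that $N$ is a third syzygy of $D=\operatorname{coker}(F'_{-1}\to F'_{-2})$. The same vanishing then says that $\Tor_1(D,K)=0$ for all such $K$. Fourth syzygies are MCM, so $D$ has flat dimension $\le4$. Hence $N$ has flat dimension $\le1$.

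Let ${\mathcal K}$ be a bundle that is ACM for $\cO(1)=\cO(2H)$, and put $K=\bigoplus_jH^0({\mathcal K}(jH))$. From $R\Gamma_\fm(K\otimes^LN)=R\Gamma_\fm(K)\otimes^LN$ we get exact sequences
\[
0\to H^i_\fm(K)\otimes N\to H^i_\fm(K\otimes^LN)\to\Tor_1(H^{i+1}_\fm(K),N)\to0.
\]
For $i=2,3$, the even part of the middle term is
\[
H^{i-1}_*({\mathcal K}\otimes\widetilde{Z_0(F)})=H_{1-i}(F\otimes_RK^{\rm even}).
\]
It vanishes for ${\mathcal K}=\cO$ and $i=3$. It also vanishes for $i=2$ and the bundle $\cE$ of $(5.5)$, which is orientable and ACM for $2H$.

The functor $\Tor_1(\cdot,N)$ is left exact, and the socle of $H^4_\fm(R')$ lies in the even degree $-\iota$. So the first vanishing shows that $\Tor_1(k,N)$ has no even part. In the second case $H^2_\fm(K)$ and $H^3_\fm(K)$ are nonzero modules of finite length lying in odd degrees. So neither $k\otimes N$ nor $\Tor_1(k,N)$ has an odd part.

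Thus $\Tor_1(k,N)=0$, and there is a free $R'$-module $G$, generated in even degrees, with a map $G\to N$ whose cone $J$ satisfies $k\otimes^LJ=0$. For a system of parameters ${\bf x}$ of $R$ we get $R/({\bf x})\otimes^L_RJ=R'/({\bf x})\otimes^LJ=0$, and hence $k\otimes_R^LJ=0$. The even part of $G$ is free over $R$. Therefore $H_2(F\otimes_Rk)=\Tor_1^R(k,Z_0(F))=0$, and $(3.2)$ applies.

\section{The Grothendieck group}

The following proof is a version of the argument of Mumford \cite{Mu} and Bloch--Srinivas \cite{BS}.

\hd{Proposition 6.1.} {\em Let $X$ be a nonsingular complex AG variety of dimension $n\ge3$. If $\Lambda^0=0$, and in particular if {\em (D)} holds, then $X$ is Fano.}

\pf Write $X=X_0\otimes_{k_0}k$ with $k_0$ countable and algebraically closed. Let $x\in X(k)$ lie over the generic point of $X_0$. By hypothesis, $[\cO_x]\in K_0(X)$ is an integral combination of classes of bundles of rank $\le2$. Spreading out this relation, we find a nonsingular affine $k_0$-variety $B$ and a dominant map $g:B\to X_0$ whose graph $\Gamma$ has the same property in $K_0(B\times X_0)$.

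Take Chern characters in Hodge cohomology, and apply the natural ring homomorphism
\[
\bigoplus_pH^p(B\times X_0,\Omega^p)\to\bigoplus_pH^0(B,\Omega_B^p)\otimes H^p(X_0,\cO).
\]
Since $X$ is ACM and $n\ge3$, the target vanishes for $p=1,2$. So $c_1$ and $c_2$ of every bundle map to zero, and hence so does ${\rm ch}_n(\cO_\Gamma)=[\Gamma]$. By Serre duality, the image of $[\Gamma]$ represents the map $g^*:H^0(\omega_{X_0})\to H^0(\Omega_B^n)$, which is injective. Thus $H^0(\omega_X)=0$. As $\omega_X=\cO(a)$ for some $a$, we conclude that $a<0$.

\hd{Proposition 6.2.} {\em If $X$ is as in $(5.1)$, then $\Lambda^0=0$.}

\pf Let $L$ be an $H$-line. All the modules $H^0_*(\cO_L(iH))$ are zero in $\Lambda$. For the embedding by $H$ this holds because $L$ is AG, and for $2H$ it follows from \eqref{line}. The Koszul complex of $k[u,v]$ now shows that all twists of $k$, and the coordinate ring of a point of $L$, are zero in $\Lambda$.

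Hence $\Lambda$ is a quotient of $K_0(X)$, and $\Lambda^0$ is generated by the classes of curves and points. All points have the same class by $(4.1)$, and this class is zero. Lines and conics are AG. So it is enough to show that the subgroup $G\subseteq CH_1(X)$ generated by the lines and conics of the given embedding is the whole group.

First, $CH_1(X)/G$ is torsion (cf.\ \cite[IV.3.13]{Ko}). Indeed, let $D$ be an irreducible curve. Join its geometric generic point to a fixed point by a chain of lines and conics. Over a finite cover of $D$ this gives a chain of ruled surfaces mapping to $X$, each with two marked sections. The first section is contracted, and the last maps onto $D$. Two sections of a ruled surface differ, up to rational equivalence, by components of fibres. So a multiple of $D$ lies in $G$.

Since $CH_0(X)=\ZZ$, the homologically trivial classes in $CH_1(X)$ form an abelian variety $J$, the intermediate Jacobian \cite[Theorem 1]{BS}. The class of $L$ generates $H^4(X,\ZZ)$, so $CH_1(X)=J+G$. Lines and conics form finitely many irreducible families. Differences within these families generate an abelian subvariety $J'\subseteq J$, and $G/J'$ is finitely generated. Every point of $J/J'$ thus has a nonzero multiple in a fixed countable group. So $J/J'$ is countable, and hence zero.

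\hd{Example 6.3.} Let $X$ be the $4$-uple embedding of $\PP^3$ or the $3$-uple embedding of the quadric threefold. These are AG Fano threefolds, but $\Lambda^0\ne0$. To see this, take total Chern classes in $CH^*(X)/(h)$, where $h$ is the hyperplane class. A free module gives $1$, and a member of $\cG$ gives $1+c_2$. So $c_3$ vanishes on the subgroup that they generate. A point $x$ has $c_3(\cO_x)=2x$, which is nonzero in $CH_0(X)/h\cdot CH_1(X)$, since this group is $\ZZ/4$ or $\ZZ/3$ respectively.

\section{The main theorem}

\hd{Theorem 7.1.} {\em Let $X$ be a nonsingular complex AG threefold of Picard number one. The following conditions are equivalent.
\begin{itemize}
\item[(i)] Every ACM curve on $X$ is glicci on $X$.
\item[(ii)] Two curves on $X$ are in the same even Gorenstein liaison class on $X$ if and only if their Rao modules are isomorphic up to twist.
\item[(iii)] $X$ is Fano, and is neither the $4$-uple embedding of $\PP^3$ nor the $3$-uple embedding of the quadric.
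\end{itemize}}

\pf (ii) $\Rightarrow$ (i) is clear. If (i) holds, then $\Lambda^0=0$ by $(2.3)$, and (iii) follows from $(6.1)$ and $(6.3)$.

Assume (iii). Then $\Pic X=\ZZ H$ and $\cO(1)=\cO(mH)$. Since $X$ is AG, $m$ divides $\iota$. The two excluded cases are those with $m\ge3$, so $m$ is $1$ or $2$. Now (S) holds by $(5.1)$, and $\Lambda^0=0$ by $(6.2)$. So (ii) follows from $(2.3)$.

\hd{Remark 7.2.} By \cite[5.4]{CDH}, condition (i) is equivalent to their condition (E), that every orientable ACM sheaf is stably double-layered. So for these threefolds (E) already implies the conclusion of \cite[5.5]{CDH}, and (iii) says exactly when (E) holds.

\section{Complete intersections}

Nonsingular complete intersections of dimension three are covered by $(7.1)$.

\hd{Theorem 8.1.} {\em Let $X$ be a nonsingular complex complete intersection of dimension $n\ge4$. Then {\em (D)} and {\em (R)} are equivalent. They hold exactly when $X$ is a linear space, a quadric fourfold, or an intersection of two quadrics in $\PP^6$.}

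\pf Assume (D). Then $X$ is Fano by $(6.1)$, so $CH_0(X)=\ZZ$. Since $H^3(X)=0$, the group $CH^2(X)$ embeds in $H^4(X,\ZZ)$ \cite{BS}. As $\Lambda=\Lambda^0=0$, the Chern character shows that the ring $CH^*(X)_{\mathbb Q}$ is generated in codimensions one and two. So it has finite dimension. By a theorem of Kimura \cite[3.5]{V}, the cycle map to $H^*(X,{\mathbb Q})$ is then bijective.

A nonlinear complete intersection of dimension $\ge4$ whose cohomology is all of type $(p,p)$ is a quadric or an even-dimensional intersection of two quadrics \cite{De}. In the second case the cohomology ring is generated in degrees $\le4$ only for $n=4$. On a quadric with $n\ge5$, every ACM sheaf is a sum of line bundles and twisted spinor bundles, and the latter have rank $\ge4$ \cite[14.10]{Y}. So $\cG$ consists of free modules, and (D) fails by $(1.4)$.

Conversely, linear spaces and the quadric fourfold satisfy (E$'$) \cite[proof of 6.1]{CDH}, and hence (R) by $(2.4)$. Let $X\subseteq\PP^6$ be an intersection of two quadrics. It contains exactly $64$ planes \cite{Re}; let $\Pi$ be one of them. Let $v$ be the vertex of a singular quadric $Q$ of the pencil. Then $v\notin X$, and $\Pi$ and $v$ span a $\PP^3\subseteq Q$. Choose a $\PP^4$ containing it. The complete intersection $X\cap\PP^4$ links the quadric surface $X\cap\PP^3$ to another quadric surface, and $X\cap\PP^3$ links $\Pi$ to a plane. So (S) holds by $(3.4)$.

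Finally, project from $\Pi$ to $\PP^3$. In each three-dimensional space containing $\Pi$, the part of $X$ residual to $\Pi$ is given by two linear equations, so it is a line or a plane. Hence the complement $X'$ of the $64$ planes is open in the projectivization of a rank two bundle over an open subset of $\PP^3$. Both the relative $\cO(1)$ and $\cO_{\PP^3}(1)$ restrict to $\cO_{X'}(1)$. So $K_0(X')$ is generated by the $\cO(j)$. By localization, $K_0(X)$ is generated by the $\cO(j)$ and the twisted structure sheaves of the planes. Planes are AG, and their Koszul complexes show that all twists of $k$ are zero in $\Lambda$. Thus $\Lambda=0$, and (R) follows from $(2.3)$.

\begin{thebibliography}{KMMNP}

\bibitem[Be]{Be} A. Beauville, An introduction to Ulrich bundles, {\em Eur. J. Math.} 4 (2018), 26--36.

\bibitem[BS]{BS} S. Bloch and V. Srinivas, Remarks on correspondences and algebraic cycles, {\em Amer. J. Math.} 105 (1983), 1235--1253.

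\bibitem[BoS]{BoS} M. Bondarko and V. Sosnilo, A Nullstellensatz for triangulated categories, arXiv:1508.04427.

\bibitem[Bu]{Bu} R.-O. Buchweitz, {\em Maximal Cohen--Macaulay Modules and Tate Cohomology}, Amer. Math. Soc., 2021.

\bibitem[CDH]{CDH} M. Casanellas, E. Drozd and R. Hartshorne, Gorenstein liaison and ACM sheaves, {\em J. Reine Angew. Math.} 584 (2005), 149--171; arXiv:math/0307378.

\bibitem[CH]{CH} M. Casanellas and R. Hartshorne, Gorenstein biliaison and ACM sheaves, {\em J. Algebra} 278 (2004), 314--341.

\bibitem[De]{De} P. Deligne, Cohomologie des intersections compl\`etes, SGA 7 II, Exp. XI, Lecture Notes in Math. 340, Springer, 1973.

\bibitem[H]{H} R. Hartshorne, Liaison with Cohen--Macaulay modules, {\em Rend. Sem. Mat. Univ. Politec. Torino} 64 (2006); arXiv:math/0512108.

\bibitem[HMN]{HMN} R. Hartshorne, J. Migliore and U. Nagel, Liaison addition and the structure of a Gorenstein liaison class, arXiv:math/0611953.

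\bibitem[HM]{HM} H. Hironaka and H. Matsumura, Formal functions and formal embeddings, {\em J. Math. Soc. Japan} 20 (1968), 52--82.

\bibitem[IP]{IP} V. Iskovskikh and Yu. Prokhorov, {\em Fano Varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem[KMMNP]{KMMNP} J. Kleppe, J. Migliore, R. Mir\'o-Roig, U. Nagel and C. Peterson, Gorenstein liaison, complete intersection liaison invariants and unobstructedness, {\em Mem. Amer. Math. Soc.} 154 (2001), no. 732.

\bibitem[Ko]{Ko} J. Koll\'ar, {\em Rational Curves on Algebraic Varieties}, Springer, 1996.

\bibitem[KPS]{KPS} A. Kuznetsov, Yu. Prokhorov and C. Shramov, Hilbert schemes of lines and conics and automorphism groups of Fano threefolds, {\em Jpn. J. Math.} 13 (2018), 109--185.

\bibitem[KP]{KP} S. Kwak and E. Park, Some effects of property $N_p$ on the higher normality and defining equations of nonlinearly normal varieties, {\em J. Reine Angew. Math.} 582 (2005), 87--105.

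\bibitem[Mu]{Mu} D. Mumford, Rational equivalence of $0$-cycles on surfaces, {\em J. Math. Kyoto Univ.} 9 (1969), 195--204.

\bibitem[PS]{PS} C. Peskine and L. Szpiro, Liaison des vari\'et\'es alg\'ebriques I, {\em Invent. Math.} 26 (1974), 271--302.

\bibitem[Ra]{Ra} A. P. Rao, Liaison among curves in $\PP^3$, {\em Invent. Math.} 50 (1979), 205--217.

\bibitem[Re]{Re} M. Reid, {\em The complete intersection of two or more quadrics}, thesis, Cambridge, 1972.

\bibitem[So]{So} S. Somasundaram, Gorenstein linkage of ideals and doubly layered filtrations of MCM modules, arXiv:2611.21901.

\bibitem[T]{T} R. Thomason, The classification of triangulated subcategories, {\em Compositio Math.} 105 (1997), 1--27.

\bibitem[V]{V} C. Vial, Pure motives with representable Chow groups, arXiv:1111.3662.

\bibitem[Y]{Y} Y. Yoshino, {\em Cohen--Macaulay Modules over Cohen--Macaulay Rings}, Cambridge Univ. Press, 1990.

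\end{thebibliography}
\end{document}
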